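\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_j}

\title[Arbitrarily sparse spectral boundary data]{Determination of the Schr\"odinger-Robin operator by arbitrarily sparse spectral boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

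\begin{document}

\begin{abstract}
We ask how small a part of the boundary spectral data of a Schr\"odinger-Robin operator determines its potential, in dimension two or more. Retain the $n$-th eigenvalue and eigenfunction trace with probability $p_n$, independently, where $(p_n)$ is non-increasing. We prove that if $\sum p_n=\infty$, that is, as soon as infinitely many data are retained, they almost surely determine a bounded, almost everywhere continuous potential, with Lipschitz stability in $H^{-1/2}$. No geometric condition is imposed on the domain. In ergodic billiards, rational polygons and boxes, every set of indices of positive upper density is enough. On an Anosov surface, every infinite set of eigenpairs is enough, even when it is observed on an arbitrarily short arc.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with piecewise $C^1$ boundary $\Ga$. By piecewise $C^k$ we mean of class $C^k$ outside a closed set of zero surface measure. For $q\in L^\infty(\Om,\R)$ and a known coefficient $\alpha\in L^\infty(\Ga,\R)$, we study the operator $-\Delta+q$ under the Robin condition
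$$\partial_\nu u+\alpha u=0\quad\text{on }\Ga.$$

The eigenvalues and the boundary traces of the eigenfunctions determine $q$. Choulli, Metidji and Soccorsi \cite{CMS2} showed, under regularity, sign and curvature assumptions, that finitely many of these data may be discarded. We show that nearly all of them may be discarded: a typical infinite subset, however thin, determines $q$.

\subsection{Spectral decomposition}

Let $A$ be the self-adjoint operator in $L^2(\Om)$ generated by the form
$$\int_\Om(\nabla u\cdot\nabla\bar v+qu\bar v)\,dx+\int_\Ga\alpha u\bar v\,ds,\qquad u,v\in H^1(\Om).$$
We fix an orthonormal basis $(\phi_n)_{n\in\N}$ of eigenfunctions, with eigenvalues $\la_1\le\la_2\le\dots$, and put $\psi_n:=\phi_n|_\Ga$. The pair $(\la_n,\psi_n)$ is called the $n$-th datum. Objects attached to a second potential $\tilde q\in L^\infty(\Om,\R)$ carry a tilde, and $\varrho:=\tilde q-q$. Functions on $\Om$ are extended by zero, and $\|\cdot\|$, $(\cdot,\cdot)$ refer to $L^2$.

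We say that $\tilde q$ \emph{fits} the $n$-th datum if $\tilde Au=\la_nu$ has a solution with trace $\psi_n$. We require neither that $u$ be normalized nor that $\la_n$ be the $n$-th eigenvalue of $\tilde A$. The failure to fit is measured by
$$\delta_n(\tilde q):=\inf\big\{\|(\tilde A-\la_n)u\|:\ u\in D(\tilde A),\ u|_\Ga=\psi_n\big\},$$
which depends on $q$ only through $(\la_n,\psi_n)$. Since $D(\tilde A)=D(A)$, we have $\delta_n(\tilde q)\le\|\varrho\|_{L^\infty}$. Moreover $\delta_n(\tilde q)=0$ if $\tilde q$ fits the $n$-th datum, and $\delta_n(\tilde q)\le|\la_n-\tilde\la_n|$ if $\psi_n=\tilde\psi_n$.

\subsection{Main results}

Let $\cR$ be the space of bounded real functions on $\Om$ that are continuous at almost every point.

\begin{theorem}\label{thm1}
Let $(p_n)$ be a non-increasing sequence in $[0,1]$ with $\sum p_n=\infty$. Let $S\subset\N$ contain each $n$ with probability $p_n$, independently. Then, with probability one, $S$ is infinite and
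\begin{equation}\label{se}
\|q-\tilde q\|_{H^{-1/2}(\R^d)}\le C\limsup_{S\ni n\to\infty}\delta_n(\tilde q)\quad\text{for all }\tilde q\in q+\cR,
\end{equation}
where $C$ depends only on $\Om$.
\end{theorem}

The exceptional event depends on $A$ and its eigenbasis, but not on $\tilde q$. Thus $\tilde q$ may be chosen after $S$ has been drawn. The properties of $\delta_n$ listed above give the following consequence.

\begin{corollary}
Let $S$ satisfy \eqref{se} and let $\tilde q\in q+\cR$. If $\tilde q$ fits the $n$-th datum for all large $n\in S$, then $\tilde q=q$. If $\psi_n=\tilde\psi_n$ for all large $n\in S$, then
$$\|q-\tilde q\|_{H^{-1/2}(\R^d)}\le C\limsup_{S\ni n\to\infty}|\la_n-\tilde\la_n|.$$
\end{corollary}

Almost surely $\#(S\cap[1,N])\sim p_1+\dots+p_N$, and this may tend to infinity as slowly as we wish. For instance, about $\log\log N$ of the first $N$ data are enough.

Under a dynamical assumption, no randomness is needed. A polygon is called rational if all the angles between its sides lie in $\pi\mathbb Q$.

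\begin{theorem}\label{thm2}
Assume that $\Om$ is a rational polygon, a rectangular box, or a piecewise $C^\infty$ domain with ergodic billiard flow. Let $S\subset\N$ satisfy
$$\limsup_{N\to\infty}N^{-1}\#(S\cap[1,N])>0.$$
If $\tilde q\in L^\infty(\Om,\R)$ and $\delta_n(\tilde q)\to0$ along $S$, then $\tilde q=q$.

In the ergodic case there is, in addition, a set $E\subset\N$ of density zero such that \eqref{se} holds for every $S\subset\N$ for which $S\setminus E$ is infinite.
\end{theorem}

For example, in a cube or in the stadium \cite{Bu}, the data indexed by any arithmetic progression determine $q$. Together with the ergodicity theorem of the preprint \cite{OA}, the first assertion covers every triangle.

In negative curvature no exceptional set is needed, and the observation may be local. An Anosov surface is a smooth closed connected Riemannian surface whose geodesic flow is Anosov. Negatively curved surfaces are examples.

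\begin{theorem}\label{thm3}
Let $M$ be an Anosov surface, let $\Sigma\subset M$ be a non-empty smooth open arc, and let $q,\tilde q$ be real H\"older continuous functions on $M$. Assume that for infinitely many $\la\in\R$ there are $\phi,\tilde\phi\in H^2(M)$, not both zero, such that
\begin{gather*}
(-\Delta+q-\la)\phi=(-\Delta+\tilde q-\la)\tilde\phi=0\quad\text{in }M,\\
\phi=\tilde\phi,\quad\partial_\nu\phi=\partial_\nu\tilde\phi\quad\text{on }\Sigma.
\end{gather*}
Then $q=\tilde q$.
\end{theorem}

The hypothesis holds in particular if $\phi=\tilde\phi$ on a fixed non-empty open set. By even extension to the double of the surface, we also obtain a Borg-Levinson theorem with partial boundary data.

\begin{corollary}
On a compact connected hyperbolic surface with geodesic boundary, a real H\"older continuous potential is determined by any infinite set of its Neumann eigenvalues, together with the trace of one eigenfunction for each of them on a fixed, arbitrarily short boundary arc.
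\end{corollary}

\subsection{Remarks on optimality}

In Theorem \ref{thm1}, the condition $\sum p_n=\infty$ cannot be weakened, since otherwise $S$ is almost surely finite. Nor does the conclusion hold for every infinite set. Both facts are seen on a spherical shell.

\begin{proposition}\label{pr-ex}
Let $\Om=\{1<|x|<1+\pi\}$.
\begin{enumerate}
\item[(i)] Let $\alpha$ be constant. For a residual set of continuous radial potentials $q$, and for every finite $S\subset\N$, some continuous $\tilde q\ne q$ fits all the data indexed by $S$.
\item[(ii)] There are $\alpha$, smooth potentials $q\neq\tilde q$, an eigenbasis of $A$, and a set $S$ with $\#(S\cap[1,N])\sim cN^{1/d}$, $c>0$, such that $\tilde q$ fits all the data indexed by $S$.
\end{enumerate}
\end{proposition}

We do not know whether every set of positive upper density determines $q$ in every domain. In a general piecewise $C^\infty$ domain, the proof of Theorem \ref{thm2} shows only that the integrals of $\varrho$ along chords vanish on a billiard-invariant set of positive measure. We also do not treat unbounded potentials or an unknown $\alpha$.

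\subsection{Selected bibliography}

Uniqueness from the complete boundary spectral data in dimension $d\ge2$ is due to Nachman, Sylvester and Uhlmann \cite{NSU} and to Novikov \cite{N}. Isozaki \cite{I} discovered that finitely many data are redundant, in contrast with the one-dimensional theory \cite{GL}. Katchalov and Kurylev \cite{KK} extended this to manifolds. Asymptotic data were used in \cite{CS,KKS}. The Robin problem was studied in \cite{CMS1,CMS2}, where H\"older stability in $H^{-1}$ is proved. Recently Metidji and Mokhtari \cite{MM} recovered both $q\in L^{d/2}$ and $\alpha$ with finitely many data missing.

The work closest to ours is that of Feizmohammadi and Krupchyk \cite{FK}. On a class of closed manifolds that includes Anosov surfaces, they determine the potential from unnormalized eigenfunctions observed on an open set, with infinitely many eigenvalues missing. There the \emph{missing} eigenvalues must be very sparse, and the open set must contain some point together with all the points farthest from it. Theorem \ref{thm3} removes both conditions on Anosov surfaces. All the results just quoted use a set of indices of density one.

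Our method uses neither Isozaki's formula nor boundary control. A shared datum is a solution of an interior transmission problem, that is, a wave that is not scattered by $\varrho$. For plane and Herglotz incident waves, finiteness results for such non-scattering frequencies were obtained in \cite{VX}. The appearance of the X-ray transform at high energy is classical, see \cite{EW}. The use of semiclassical measures for eigenfunctions of domains, including their reflection at the boundary, comes from quantum ergodicity \cite{GeL,ZZ}. Theorem \ref{thm3} relies on the control theorem of Dyatlov, Jin and Nonnenmacher \cite{DJN}.

\subsection{Outline}

Section \ref{sec-pre} shows that a random set of eigenfunctions equidistributes on average, and states the transport inequality on which all the results rest. This inequality forces the integrals of $\varrho$ to vanish along the rays that carry the shared eigenfunctions. The three theorems are deduced in Section \ref{sec-proof}, and the inequality is proved in Section \ref{sec-tr}. The appendices contain the reflection law and the proof of Proposition \ref{pr-ex}.

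\section{Preliminaries}\label{sec-pre}

\subsection{Semiclassical measures}

Let $M$ be $\R^d$ or a closed Riemannian manifold, and let $\pi:T^*M\to M$ be the projection. We denote by $G_t$ the Hamiltonian flow of $|\xi|^2/2$ and by $X$ its generator. On the unit cosphere bundle $S^*M$, this is the geodesic flow. Given $\la_n\to\infty$, put
$$P_n:=-\Delta-\la_n,\qquad h=h_n:=\max(1,\la_n)^{-1/2}.$$
For $a\in C_c^\infty(T^*M)$, let $\Op(a)$ be its semiclassical quantization with parameter $h$. We use the standard calculus \cite[Chapters 4, 5, 11, 14, 15]{Z}. In particular, in operator norm,
\begin{equation}\label{calc}
\begin{gathered}
\Op(a)^*\Op(b)=\Op(\bar ab)+O(h),\qquad\|\Op(a)\|\le\sup|a|+o(1),\\
h[\Delta,\Op(a)]=2i\Op(Xa)+O(h).
\end{gathered}
\end{equation}
If $I$ is compact and the closed set $F\subset M$ avoids $\pi G_t(\supp a)$ for all $t\in I$, Egorov's theorem gives
\begin{equation}\label{ego}
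\Op(a)\,e^{ithP_n/2}\,1_F=O(h^\infty),\quad\text{uniformly in }t\in I.
\end{equation}

Let $U\subset M$ be open, and consider a sequence $(\phi_n)$ such that
\begin{equation}\label{H}
\|\phi_n\|_{L^2(M)}\le1,\qquad\sup_n\|P_n\phi_n\|_{L^2(U)}<\infty.
\end{equation}
Given finite sets $S_j\subset\N$ with $\#S_j\to\infty$, we write $\av{t_n}$ for the mean of $t_n$ over $n\in S_j$. We call $\mm$ the \emph{limit measure} of $(S_j)$ if
$$\av{(\Op(a)\phi_n,\phi_n)}\to\int a\,d\mm,\qquad a\in C_c^\infty(T^*U).$$
Since $t_n\to0$ implies $\av{t_n}\to0$, the arguments of \cite[Chapter 5]{Z} apply to these means. A limit measure exists along a subsequence of $j$. It is positive, has mass at most one, is carried by $S^*U$, and satisfies $X\mm=0$ there. Moreover, for $a\in C_c^\infty(T^*U)$ and $\chi\in C_c(U)$,
\begin{equation}\label{lim}
\av{\|\Op(a)\phi_n\|^2}\to\int|a|^2d\mm,\qquad\av{\|\chi\phi_n\|^2}\to\int|\chi|^2d\mm.
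\end{equation}

\subsection{The local Weyl law along subsets}

Here $M=\R^d$, $U=\Om$, and $(\phi_n)$ is the eigenbasis of $A$. Let $L$ be the uniform probability measure on $S^*\Om=\Om\times\Sp$.

By the trace inequality $\|u\|^2_{L^2(\Ga)}\le C\|u\|\,\|u\|_{H^1(\Om)}$, the terms containing $q$ and $\alpha$ are infinitesimally form-bounded with respect to the Neumann Laplacian. Hence
\begin{equation}\label{apr}
\|\phi_n\|_{H^1(\Om)}\le Ch_n^{-1},\qquad\|\psi_n\|_{L^2(\Ga)}\le Ch_n^{-1/2}.
\end{equation}
The min-max principle and the Neumann Weyl law on Lipschitz domains \cite{NS} also give
\begin{equation}\label{weyl}
N\sim(2\pi)^{-d}d^{-1}|\Sp|\,|\Om|\,h_N^{-d},\qquad N\to\infty.
\end{equation}
The next lemma is a form of the local Weyl law. We prove it by the Bessel inequality argument of \cite{LY}.

\begin{lemma}\label{lm-weyl}
{\rm(a)} For $r\in L^\infty(\Om)$ and $K>0$,
$$\limsup_{N\to\infty}\frac1N\sum_{n\le N}\|r\phi_n\|^2\le C\big(K^d\|r\|^2+K^{-2}\|r\|_{L^\infty}^2\big).$$
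{\rm(b)} Let $S_j\subset[1,N_j]$, with $N_j\to\infty$ and $\#S_j/N_j\to\tau>0$. A limit measure of $(S_j)$ is a probability measure $fL$ with $0\le f\le1/\tau$. In particular, the sets $\{1,\dots,j\}$ have limit measure $L$.
\end{lemma}

\begin{proof}
(a) Let $\mathcal E$ be an extension operator from $\Om$ to $\R^d$ that is bounded in both $L^2$ and $H^1$. Let $\Pi$ be the Fourier projection onto $|\xi|\le K/h_N$. By \eqref{apr}, $\|r(1-\Pi)\mathcal E\phi_n\|\le CK^{-1}\|r\|_{L^\infty}$ for $n\le N$. In terms of the Hilbert-Schmidt norm,
$$\sum_n\|r\Pi\mathcal E\phi_n\|^2\le C\|r\Pi\|_{HS}^2=C'(K/h_N)^d\|r\|^2.$$
We conclude by \eqref{weyl}.

(b) Let $\mm$ be the limit measure. Apply (a) to $r=1-\chi$, where $\chi\in C_c(\Om,[0,1])$ increases to $1$, and then let $K\to\infty$. In view of \eqref{lim}, $\mm$ has mass one.

Next take real $\chi\in C_c^\infty(\Om)$ and $g\in C^\infty(\Sp)$, and $\beta\in C_c^\infty((0,1+\eta),[0,1])$ with $\beta(1)=1$, where $\eta>0$. For $a=\chi(x)g(\xi/|\xi|)\beta(|\xi|)$ we have $\Op(a)=g(D/|D|)\beta(h|D|)\chi+O(h)$. Bessel's inequality gives $\sum_n|\widehat{\chi\phi_n}(\xi)|^2\le\|\chi\|^2$. Therefore
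$$\sum_{n\le N}\|\Op(a)\phi_n\|^2\le(2\pi)^{-d}\|\chi\|^2\int_{|\xi|\le(1+\eta)/h_N}g(\xi/|\xi|)^2\,d\xi+o(N).$$
Using \eqref{lim} and \eqref{weyl}, and letting $\eta\to0$, we get $\tau\int\chi^2g^2d\mm\le\int\chi^2g^2dL$. Thus $\tau\mm\le L$ on product sets, and hence on all Borel sets. If $\tau=1$, the only possible limit is $L$.
\end{proof}

\begin{lemma}\label{lm-rand}
Let $S$ be as in Theorem \ref{thm1}, and put $S_j:=S\cap[1,j]$ and $s_j:=p_1+\dots+p_j$. Almost surely, $\#S_j\sim s_j$ and $(S_j)$ has limit measure $L$.
\end{lemma}

\begin{proof}
Let $(t_n)$ be a bounded deterministic sequence whose Ces\`aro means $\bar t_n$ converge to $t$. Summation by parts gives
$$\sum_{n\le j}p_nt_n=\sum_{n<j}n(p_n-p_{n+1})\bar t_n+jp_j\bar t_j.$$
The weights on the right are non-negative and add up to $s_j\to\infty$. Hence $s_j^{-1}\sum_{n\le j}p_nt_n\to t$. Since $\sum p_n/s_n^2<\infty$, Kolmogorov's strong law gives $s_j^{-1}\sum_{n\le j}(1_S(n)-p_n)t_n\to0$ almost surely. Thus $s_j^{-1}\sum_{n\in S_j}t_n\to t$ almost surely.

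We apply this to $t_n=1$ and, by Lemma \ref{lm-weyl}(b), to $t_n=(\Op(a)\phi_n,\phi_n)$, for $a$ in a countable subset of $C_c^\infty(T^*\Om)$ that is dense for the supremum norm. The norm bound in \eqref{calc} extends the convergence to all $a$.
\end{proof}

\subsection{A transport inequality}

We return to a general $M$, and let $\Sigma\subset M$ be a $C^1$ hypersurface. A sequence $(y_n)$ in $H^2(M)$ has \emph{zero Cauchy data on} $\Sigma$ if every point of $\Sigma$ has a neighborhood $\cO$, divided by $\Sigma$ into two open sides $\cO^\pm$, such that $1_{\cO^\pm}y_n\in H^2(\cO)$ for all $n$. For smooth $\Sigma$, this says that $y_n=\partial_\nu y_n=0$ on $\Sigma$.

Let $W\subset S^*M$ be a smooth hypersurface transverse to $X$. Let $t_-<t_+$ be continuous functions on $W$ such that each geodesic $t\mapsto\pi G_t(w)$ crosses $\Sigma$ transversally at $t=t_\pm(w)$. If $(t,w)\mapsto G_t(w)$ is injective on $\{t_-(w)<t<t_+(w)\}$, we call its image a \emph{tube with ends on} $\Sigma$. A \emph{tube function} vanishes outside such a tube, and is given inside it by $b(G_t(w))=b_0(w)$, with $b_0\in C_c^\infty(W,\R)$.

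\begin{proposition}\label{pr-tr}
Let $(\phi_n)$ satisfy \eqref{H}, and let $(S_j)$ have limit measure $\mm$. Let $(y_n)$ have zero Cauchy data on $\Sigma$, and assume that
$$\|y_n\|\to0,\qquad P_ny_n=r_n-v\phi_n\quad\text{in }M,$$
where $(r_n)$ is bounded in $L^2(M)$ and $v\in L^\infty(M,\R)$ is continuous on $U$. If $b$ is a finite sum of tube functions whose tubes lie in $S^*U$, then
$$\Big|\int bv\,d\mm\Big|\le\|b\|_{L^2(\mm)}\limsup_{j\to\infty}\av{\|r_n\|^2}^{1/2}.$$
\end{proposition}

The proof is postponed to Section \ref{sec-tr}. Note that no boundary condition on $\phi_n$ is involved.

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec-proof}

\subsection{An estimate along chords}

A \emph{chord} is a connected component of the intersection of $\Om$ with an oriented line. We regard it as a subset of $S^*\Om$. For $(x,\theta)\in S^*\Om$, let $\varrho^\sharp(x,\theta)$ be the mean value of $\varrho$ on the chord through $(x,\theta)$. By Fubini's theorem, $\varrho^\sharp$ is the orthogonal projection of $\varrho$ onto the subspace $\mathcal H\subset L^2(L)$ of functions that are constant on chords.

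\begin{lemma}\label{lm-ch}
Let $S_j\subset S$ have limit measure $fL$, with $f$ bounded. Assume that there are bounded continuous real functions $v_k$ on $\Om$ such that
\begin{equation}\label{appr}
\lim_{k\to\infty}\|\varrho-v_k\|=0,\qquad\lim_{k\to\infty}\limsup_{j\to\infty}\av{\|(\varrho-v_k)\phi_n\|^2}=0.
\end{equation}
Then $\|\varrho^\sharp\|_{L^2(fL)}\le\delta:=\limsup_{S\ni n\to\infty}\delta_n(\tilde q)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Choose $u_n\in D(A)$ with trace $\psi_n$ such that $e_n:=(\tilde A-\la_n)u_n$ has norm at most $\delta_n(\tilde q)+1/n$. Then $y_n:=u_n-\phi_n$ lies in $D(A)\cap H_0^1(\Om)$. Since its trace vanishes,
$$\int_\Om\nabla y_n\cdot\nabla\bar\varphi\,dx=((A-q)y_n,\varphi),\qquad\varphi\in C_c^\infty(\R^d).$$
Hence the extension of $y_n$ by zero belongs to $H^2(\R^d)$, and
\begin{equation}\label{eqy}
P_ny_n=e_n-\varrho\phi_n-\tilde qy_n\quad\text{in }\R^d.
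\end{equation}
Rellich's identity for compactly supported $y\in H^2(\R^d)$ reads
$$\|\nabla y\|^2+\la_n\|y\|^2=\operatorname{Re}\big(P_ny,\ 2x\cdot\nabla y+(d-1)y\big).$$
It gives $\|y_n\|\le Ch_n\|P_ny_n\|\le Ch_n(1+\|y_n\|)$ for large $n$. Therefore $\|y_n\|\to0$. Moreover, $(y_n)$ has zero Cauchy data on the $C^1$ part $\Sigma$ of $\Ga$.

\emph{Step 2.} Call a chord regular if it meets $\Sigma$ transversally at both endpoints. Fix $\theta\in\Sp$. The orthogonal projection of $\Ga\setminus\Sigma$ onto $\theta^\perp$ is a null set. By Sard's theorem, so is the set of critical values of the projection $\Sigma\to\theta^\perp$. Thus almost every point of $S^*\Om$ lies on a regular chord.

By the implicit function theorem, each regular chord lies in a tube made of regular chords. Countably many such tubes cover $S^*\Om$ up to a null set, so their tube functions span a dense subspace of $\mathcal H$.

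\emph{Step 3.} Let $b$ belong to this span. By \eqref{eqy}, Proposition \ref{pr-tr} applies with $v=v_k$ and $r_n=e_n-(\varrho-v_k)\phi_n-\tilde qy_n$. Letting $k\to\infty$ and using \eqref{appr}, we get
$$\Big|\int b\varrho f\,dL\Big|\le\delta\,\|b\|_{L^2(fL)}.$$
By density this holds for $b=\varrho^\sharp$. Since $X(fL)=0$, we have $f\in\mathcal H$. The left-hand side then equals $\int(\varrho^\sharp)^2f\,dL$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sec-p1}

By Lemma \ref{lm-rand}, it is enough to prove \eqref{se} for every $S$ that contains finite sets $S_j$ with limit measure $L$. This condition does not involve $\tilde q$.

By \eqref{lim}, the probability measures $\av{|\phi_n|^2}dx$ converge vaguely on $\Om$ to $dx/|\Om|$. As the limit has mass one, the convergence holds against all bounded continuous functions. Given $\varrho\in\cR$, put
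$$v_k(x):=\inf_{z\in\Om}\big(\varrho(z)+k|x-z|\big),\qquad v_k^+(x):=\sup_{z\in\Om}\big(\varrho(z)-k|x-z|\big).$$
These functions are continuous and uniformly bounded. They satisfy $v_k\le\varrho\le v_k^+$, and they converge to $\varrho$ at each of its points of continuity. Hence
$$\limsup_{j\to\infty}\av{\|(\varrho-v_k)\phi_n\|^2}\le|\Om|^{-1}\|v_k^+-v_k\|^2\to0,\qquad k\to\infty.$$
Thus \eqref{appr} holds, and Lemma \ref{lm-ch} gives $\|\varrho^\sharp\|_{L^2(L)}\le\delta$.

Let $I_\theta(z):=\int_\R\varrho(z+t\theta)\,dt$ for $z\in\theta^\perp$. This integral is unchanged if $\varrho$ is replaced by $\varrho^\sharp(\cdot,\theta)$, so
$$\|I_\theta\|_{L^2(\theta^\perp)}^2\le\operatorname{diam}(\Om)\int_\Om\varrho^\sharp(x,\theta)^2\,dx.$$
The Fourier transform of $I_\theta$ is $\hat\varrho|_{\theta^\perp}$. Integrating in $\theta$ and using Plancherel's theorem, we obtain
$$\int_{\R^d}\frac{|\hat\varrho(\xi)|^2}{|\xi|}\,d\xi=c_d\int_{\Sp}\|I_\theta\|_{L^2(\theta^\perp)}^2\,d\theta\le C\delta^2,$$
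with $C$ depending only on $\Om$. This implies \eqref{se}. \qed

\subsection{Proof of Theorem \ref{thm2}}

Choose $N_j\to\infty$ such that the sets $S_j:=S\cap[1,N_j]$ satisfy $\#S_j/N_j\to\tau>0$ and have a limit measure. By Lemma \ref{lm-weyl}(b), it is a probability measure $fL$ with $f\le1/\tau$. Let $v_k$ be mollifications of $\varrho$. They satisfy \eqref{appr}, as we see from Lemma \ref{lm-weyl}(a) by letting $k\to\infty$ and then $K\to\infty$. Lemma \ref{lm-ch} yields
$$\varrho^\sharp=0\quad\text{almost everywhere on }\{f>0\}.$$

By Lemma \ref{lm-refl}, $f$ is invariant under the billiard flow. In the ergodic case it follows that $f=1$. In a rational polygon or a box, the reflections of directions generate a finite group $\mathcal G$. For almost every $\theta$, the flow on $\Om\times\mathcal G\theta$ is ergodic for the uniform measure. This is the theorem of Kerckhoff, Masur and Smillie \cite{KMS} for polygons, and that of Kronecker and Weyl for boxes. So in all three cases $f$ depends on $\theta$ only.

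Consequently $I_\theta=0$ for a set of directions of positive measure, and the entire function $\hat\varrho$ vanishes on infinitely many hyperplanes through the origin. Each homogeneous term of its Taylor series vanishes on these hyperplanes too, and is therefore zero. Hence $\varrho=0$.

For the last assertion we repeat the usual extraction argument of quantum ergodicity. Let $a\in C_c^\infty(T^*\Om,\R)$ and $\eta>0$. The set
$$\Big\{n:\ \operatorname{Re}(\Op(a)\phi_n,\phi_n)>\int a\,dL+\eta\Big\}$$
has density zero. Otherwise, by the above, it would contain sets $S_j$ with limit measure $L$, which is absurd. Let $\pm a$ run through a countable dense set and $\eta$ through the numbers $1/k$. There is a set $E$ of density zero that contains all but finitely many elements of each of the resulting sets. If $S\setminus E$ is infinite, its first $j$ elements form sets $S_j$ with limit measure $L$, and Subsection \ref{sec-p1} applies. \qed

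\subsection{Proof of Theorem \ref{thm3}}

We use three known facts about an Anosov surface.
\begin{enumerate}
\item[(F1)] \cite[Theorem 2]{DJN}. If $a\in C_c^\infty(T^*M)$ does not vanish identically on $S^*M$, then for small $h$ and all $u\in H^2(M)$,
$$\|u\|\le C_a\|\Op(a)u\|+C_a\,h\log(1/h)\,\|(-\Delta-h^{-2})u\|.$$
\item[(F2)] Specification \cite[Section 18.3]{KH}. For every $\eta>0$ there is $\ell>0$ such that any finite list of orbit segments in $S^*M$ is $\eta$-shadowed, in order, by a single orbit, with transition times at most $\ell$.
\item[(F3)] A H\"older continuous function on $M$ whose integral over every closed geodesic vanishes is zero. See \cite{DS} for smooth functions and \cite[Theorem 5]{GuL} for H\"older ones.
\end{enumerate}

\emph{Step 1.} Since the spectra are discrete and bounded below, we have solutions $\phi_n,\tilde\phi_n$ for a sequence $\la_n\to\infty$. Normalize them so that $\max(\|\phi_n\|,\|\tilde\phi_n\|)=1$. The functions $y_n:=\tilde\phi_n-\phi_n$ have zero Cauchy data on $\Sigma$, and
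$$P_ny_n=-\varrho\phi_n-\tilde qy_n$$
is bounded in $L^2(M)$. Lemma \ref{lm-hardy} below provides a symbol $c$, not identically zero on $S^*M$, with $\|\Op(c)y_n\|=O(h)$. By (F1), $\|y_n\|\to0$, and hence $\|\phi_n\|\to1$.

Let $\mm$ be a limit measure of $(\phi_n)$, with $U=M$. Applying (F1) to $\phi_n$ and using \eqref{lim}, we see that $\supp\mm=S^*M$.

\emph{Step 2.} We claim that $\int_\gamma\varrho=0$ for every geodesic segment $\gamma$ that meets $\Sigma$ transversally at both endpoints. This transversality persists under perturbation, and there are only countably many closed geodesics. By continuity we may thus assume that $\gamma$ is not part of a closed geodesic. Then $\gamma$ lies in a tube with ends on $\Sigma$.

Since $X\mm=0$, we have $\mm=dt\,d\kappa(w)$ in this tube, for a measure $\kappa$ with full support in $W$. Proposition \ref{pr-tr}, with $v=\varrho$ and $r_n=-\tilde qy_n$, gives
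$$\int_Wb_0(w)\int_{t_-(w)}^{t_+(w)}\varrho(\pi G_t(w))\,dt\,d\kappa(w)=0,\qquad b_0\in C_c^\infty(W,\R).$$
The inner integral is continuous in $w$, so it vanishes identically. This proves the claim.

\emph{Step 3.} Let $\gamma_0$ be a closed geodesic of length $T$, and fix $\rho_0\in S^*M$ over $\Sigma$ and transverse to it. Let $\eta>0$ be small and $k\in\N$ large. By (F2), some orbit passes within $\eta$ of $\rho_0$, then $\eta$-shadows $\gamma_0$ for a time $kT$, and then passes within $\eta$ of $\rho_0$ again. It crosses $\Sigma$ transversally within unit time of each of the two passages. Step 2 gives
$$k\Big|\int_{\gamma_0}\varrho\Big|\le kT\,\omega(\eta)+(2\ell+2)\|\varrho\|_{L^\infty},$$
where $\omega$ is a modulus of continuity of $\varrho\circ\pi$ and $\ell$ does not depend on $k$. Divide by $k$, and let $k\to\infty$ and then $\eta\to0$. We find $\int_{\gamma_0}\varrho=0$, and (F3) gives $\varrho=0$. \qed

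\section{Proof of the transport inequality}\label{sec-tr}

\subsection{Smallness near the hypersurface}

Let $\rho_0\in S^*M$ lie over a point $x_0\in\Sigma$ and be transverse to $\Sigma$. Let $\sigma$ be a $C^1$ defining function of $\Sigma$ near $x_0$.

\begin{lemma}\label{lm-hardy}
Let $(y_n)$ have zero Cauchy data on $\Sigma$, with $y_n$ and $P_ny_n$ bounded in $L^2(M)$. There are a neighborhood $\cV$ of $\rho_0$ in $T^*M$ and $C>0$ with the following property. For small $\eps>0$, either sign, and every $c\in C_c^\infty(\cV,[0,1])$ supported in $\{0<\pm\sigma\le\eps\}$,
$$\limsup_{n\to\infty}h^{-1}\|\Op(c)y_n\|\le C\eps.$$
\end{lemma}

\begin{proof}
Take $\cO$ as in the definition of zero Cauchy data, with $\cO^\pm=\{\pm\sigma>0\}$. Let $\chi\in C_c^\infty(\cO,[0,1])$ equal $1$ on an open neighborhood $\cO'$ of $x_0$. After changing the sign of $\sigma$ if necessary, there are $\cV$ and $t_0,c_0>0$ such that
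$$\pi G_t(\rho)\in\cO',\qquad\frac{d}{dt}\sigma(\pi G_t(\rho))\ge c_0,\qquad\rho\in\cV,\ |t|\le t_0.$$
Put $z_n:=\chi1_{\cO^\pm}y_n\in H^2(M)$ and $t:=\mp2\eps/c_0$. Duhamel's formula gives
\begin{equation}\label{duh}
\Op(c)z_n=\Op(c)e^{ithP_n/2}z_n-\frac{ih}2\int_0^t\Op(c)e^{ishP_n/2}P_nz_n\,ds.
\end{equation}

We apply \eqref{ego} three times. First, $y_n-z_n$ vanishes near $\pi(\supp c)$, so the left-hand side is $\Op(c)y_n+O(h^\infty)$. Second, $\pi G_t(\supp c)$ lies in $\cO^\mp$, where $z_n=0$, so the first term on the right is $O(h^\infty)$. Third,
$$P_nz_n=\chi1_{\cO^\pm}P_ny_n-[\Delta,\chi]1_{\cO^\pm}y_n.$$
The commutator term vanishes on $\cO'$, and its norm is $O(h^{-1})$ because $\|\nabla y_n\|^2=(P_ny_n,y_n)+\la_n\|y_n\|^2$. It therefore contributes $O(h^\infty)$ to \eqref{duh}. By \eqref{calc}, what remains has norm at most $(1+o(1))\,h\eps c_0^{-1}\|P_ny_n\|$.
\end{proof}

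\subsection{End of the proof of Proposition \ref{pr-tr}}

We first take a single tube function $b$, and assume that $\supp b_0$ is so small that each set of endpoints $\{G_{t_\pm(w)}(w):w\in\supp b_0\}$ lies in a neighborhood $\cV_\pm$ given by Lemma \ref{lm-hardy}.

Fix $\zeta\in C^\infty(\R,[0,1])$ with $\zeta=0$ on $(-\infty,2]$ and $\zeta=1$ on $[3,\infty)$. For small $\eps>0$, choose smooth functions $\tau_\pm$ on $W$ with $|\tau_\pm-t_\pm|<\eps$, and set
$$a_\eps(G_t(w)):=b_0(w)\,\zeta\Big(\frac{t-\tau_-(w)}\eps\Big)\,\zeta\Big(\frac{\tau_+(w)-t}\eps\Big).$$
This is a smooth function with compact support in the tube. We extend it to $T^*U$ as $a_\eps(x,\xi/|\xi|)\beta(|\xi|)$, where $\beta$ is a fixed smooth cutoff supported close to $1$, with $\beta(1)=1$. As $\eps\to0$, $a_\eps\to b$ pointwise and boundedly on $S^*U$.

We have $Xa_\eps=a_\eps^-+a_\eps^+$, where $|a_\eps^\pm|\le C/\eps$. The support of $a^\pm_\eps$ is a compact subset of $\cV_\pm$ lying over one side of $\Sigma$, at distance at most $C\eps$ from it. Also $\eps a_\eps^\pm\to0$ pointwise. Choose $c_\eps^\pm$ as in Lemma \ref{lm-hardy}, with $\eps$ replaced by a fixed multiple of it, and equal to $1$ on $\supp a_\eps^\pm$.

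Fix $\eps$ and let $n\to\infty$. Since $a_\eps$ is compactly supported over $U$, \eqref{H} and pseudolocality show that $\Op(a_\eps)P_n\phi_n$ is bounded in $L^2(M)$. Using \eqref{calc} and $\|y_n\|\to0$, we find
\begin{align*}
\big(P_ny_n,\Op(a_\eps)\phi_n\big)&=-\big(y_n,[\Delta,\Op(a_\eps)]\phi_n\big)+o(1)\\
&=\frac{2i}h\sum_\pm\big(\Op(c_\eps^\pm)y_n,\Op(a_\eps^\pm)\phi_n\big)+o(1).
\end{align*}
By Lemma \ref{lm-hardy}, the modulus of this expression is at most
$$C\sum_\pm\|\Op(\eps a_\eps^\pm)\phi_n\|+o(1),$$
with $C$ independent of $\eps$. Now $\|\eps a_\eps^\pm\|_{L^2(\mm)}\to0$ by dominated convergence. Thus \eqref{lim} and the Cauchy-Schwarz inequality give
\begin{equation}\label{flux}
\lim_{\eps\to0}\limsup_{j\to\infty}\av{\big|(P_ny_n,\Op(a_\eps)\phi_n)\big|}=0.
\end{equation}

By partitions of unity, a general $b$ is a finite sum of tube functions with small support. If $a_\eps$ denotes the sum of the corresponding symbols, then \eqref{flux} still holds, and $a_\eps\to b$ pointwise and boundedly on $S^*U$.

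Finally, substitute $P_ny_n=r_n-v\phi_n$ in \eqref{flux}. Approximating $v$ uniformly by smooth functions near $\pi(\supp a_\eps)$, we see that
$$\av{(v\phi_n,\Op(a_\eps)\phi_n)}\to\int a_\eps v\,d\mm.$$
On the other hand, by \eqref{lim},
$$\limsup_{j\to\infty}\av{|(r_n,\Op(a_\eps)\phi_n)|}\le\|a_\eps\|_{L^2(\mm)}\limsup_{j\to\infty}\av{\|r_n\|^2}^{1/2}.$$
Letting $\eps\to0$ completes the proof. \qed

\appendix

\section{Reflection of limit measures}

The following fact is standard for the Laplacian, compare \cite{GeL}. We include a proof because $q$ and $\alpha$ are merely bounded.

\begin{lemma}\label{lm-refl}
Let $\Ga$ be piecewise $C^\infty$, and let $fL$ be a limit measure of the eigenfunctions of $A$, with $f$ bounded. Then $f$ is constant along almost every billiard trajectory.
\end{lemma}

\begin{proof}
We know that $f\in\mathcal H$, and the billiard map preserves null sets. So it suffices to show that $f$ takes the same value on almost every chord and on its reflection.

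Near a smooth point of $\Ga$, use normal coordinates $(r,x')$, with $r>0$ in $\Om$ and $dx=J\,dr\,dx'$. Write $|\xi|^2=\xi_r^2+|\xi'|_r^2$ and $s^2:=1-|\xi'|_r^2$. Let $u:=\chi\phi_n$, where $\chi$ is supported in the chart and equals $1$ near the point. By \eqref{apr} and the Robin condition,
$$(hD_r)^2u=\Op'(s^2)u+O_{L^2}(h),\qquad hD_ru|_{r=0}=O_{L^2}(h^{1/2}),$$
where $\Op'$ is the Weyl quantization in $x'$.

Let $b(x',\xi')$ be real, smooth, and compactly supported in $\{|\xi'|_0<1\}$, with $x'$ close to the point. For small $r_0$ and $0\le r\le r_0$, we have $\chi=1$ near $\supp b$, and $s$ is smooth and positive there. Let $\tilde s$ be a real compactly supported symbol equal to $s$ near $\supp b$, and put
$$u_\pm:=\Op'(b)u\pm\Op'(b/s)\,hD_ru.$$
The tangential calculus gives $(hD_r\mp\Op'(\tilde s))u_\pm=O_{L^2}(h)$. Since $\Op'(\tilde s)$ is self-adjoint, the functions $r\mapsto\|u_\pm(r)\|_{L^2(dx')}$ are bounded in $H^1(0,r_0)$. Their values at $r=0$ differ by $O(h^{1/2})$. Hence
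$$\big|\,\|u_+(r)\|^2-\|u_-(r)\|^2\big|\le C(r^{1/2}+h^{1/2}).$$

On $S^*\Om$, the symbol defining $u_\pm$ equals $2b$ on the sheet $\xi_r=\pm s$ and vanishes on the other sheet. On each sheet, $dL$ is the same constant multiple of $s^{-1}dr\,dx'd\xi'$. Multiply by $\eta^{-1}\zeta(r/\eta)$, where $\zeta\in C_c^\infty(0,1)$ has integral one, integrate in $r$, and pass to the limit measure. This gives
$$\int\eta^{-1}\zeta(r/\eta)\,\frac{b^2}{sJ}\,\big(f(r,x',s,\xi')-f(r,x',-s,\xi')\big)\,dr\,dx'd\xi'=O(\eta^{1/2}).$$

Let $f_+(x',\xi')$ and $f_-(x',\xi')$ be the values of $f$ on the chords leaving and reaching $\Ga$ at $(x',\xi')$. At height $r$, the values of $f$ on the two sheets are $f_\pm$ composed with diffeomorphisms that tend to the identity in $C^1$ as $r\to0$. They therefore converge to $f_\pm$ in $L^1_{\rm loc}$. Letting $\eta\to0$, we obtain $\int b^2(sJ)^{-1}(f_+-f_-)\,dx'd\xi'=0$. Since $b$ is arbitrary, $f_+=f_-$ almost everywhere.
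\end{proof}

\section{Proof of Proposition \ref{pr-ex}}

Put $t:=|x|-1\in(0,\pi)$.

\subsection{Finite sets}

For radial $q$, each degree of spherical harmonics gives a regular Sturm-Liouville problem on $[0,\pi]$ with simple eigenvalues. For $K\in\N$, let $\Phi_K(q)$ list the first $K$ eigenvalues in each degree at most $K$, together with the two endpoint values of the normalized eigenfunctions, taken positive at $t=0$.

The map $\Phi_K$ is smooth from $C([0,\pi],\R)$ to a finite-dimensional space. The rank of its differential is bounded and lower semicontinuous, so it is locally constant on a dense open set. By the constant rank theorem, each $q$ in this set lies on a non-constant curve along which $\Phi_K$ is constant. Intersect these sets over $K$. Any finitely many eigenfunctions of $A$ are combinations of separated eigenfunctions recorded by a single $\Phi_K$, and (i) follows.

\subsection{An infinite set}

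We use the Gel'fand-Levitan transformation \cite{GL}. Let $g_k(t):=\cos kt$. For $m=1,2$ and $k\ge3$, set
$$\Theta_m:=1+\int_0^tg_m^2,\qquad Y_{m,k}:=\int_0^tg_mg_k,\qquad u_{m,k}:=g_k-\frac{g_mY_{m,k}}{\Theta_m},$$
and $V_m:=-2(\log\Theta_m)''$. Differentiating and using $(m^2-k^2)Y_{m,k}=g_mg_k'-g_m'g_k$, we get
$$-u_{m,k}''+V_mu_{m,k}=k^2u_{m,k}.$$
Since $Y_{m,k}(0)=Y_{m,k}(\pi)=0$, we also have
$$u_{m,k}(0)=1,\quad u_{m,k}'(0)=-1,\quad u_{m,k}(\pi)=(-1)^k,\quad u_{m,k}'(\pi)=-\frac{(-1)^k}{1+\pi/2}.$$
Thus the functions $|x|^{-(d-1)/2}u_{m,k}(|x|-1)$ satisfy one Robin condition, independent of $m$ and $k$, and their traces do not depend on $m$. They are eigenfunctions with eigenvalue $k^2$ for the potential
$$q_m(x):=V_m(|x|-1)-\frac{(d-1)(d-3)}{4|x|^2}.$$
We have $V_1\neq V_2$, because $\log\Theta_1$ and $\log\Theta_2$ are distinct and agree to first order at $0$.

Take $q=q_1$ and $\tilde q=q_2$. Complete the normalized radial eigenfunctions just constructed to an eigenbasis of $A$, and let $S$ be their set of indices. Then $\#(S\cap[1,N])=\la_N^{1/2}+O(1)$, and (ii) follows from \eqref{weyl}. \qed

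\end{document}
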